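\documentclass[12pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Poly}{Poly}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}

\begin{document}

\title{A Zariski dense form of Odoni's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\geq 2$. The iterated preimages of a point under the generic polynomial
or rational function of degree $d$ generate an extension whose Galois group is
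the infinite iterated wreath product of $S_d$. We prove that the algebraic
specializations which keep this entire group, over their own fields of
definition, are Zariski dense. This holds in every degree, both for
polynomials and for rational functions. It follows from an unconditional
analogue of Serre's open image theorem, which we prove at all preperiodic
points for a Zariski dense set of maps.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic zero, let $f\in K(x)$ have degree
$d\geq 2$, and let $x_0\in\PP^1(K)$. The sets $f^{-n}(x_0)$, for $n\geq 0$,
are the levels of a rooted tree $T(x_0)$, in which the children of a vertex
$y$ are the points of $f^{-1}(y)$. We call the tree \emph{complete} if every
vertex has $d$ children. In that case $\Aut T(x_0)$ is the inverse limit of
the iterated wreath products $[S_d]^n$, and the Galois action on the tree
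defines the \emph{arboreal representation}
\[ \Gal(\bar K/K)\longrightarrow \Aut T(x_0). \]

Odoni \cite{Odoni} proved that this representation is surjective for the
generic monic polynomial, and Juul \cite{Juul} did the same for the generic
rational function. Hilbert's irreducibility theorem then gives, for each $n$,
a Zariski dense set of specializations with group $[S_d]^n$ at level $n$. It
says nothing about all levels at once, and Odoni asked for at least one
specialization that keeps the whole group.

\begin{conjecture}[{Odoni \cite[Conjecture 7.5]{Odoni}}]
\label{conj:odoni}
If $K$ is Hilbertian of characteristic zero and $d\geq 2$, then some monic
$f\in K[x]$ of degree $d$ has surjective arboreal representation at $x_0=0$.
\end{conjecture}

Looper \cite{Looper} proved this over $\mathbb Q$ in prime degree. Benedetto
and Juul \cite{BJ} proved it over all number fields in even degree, and over
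most number fields in odd degree. Kadets \cite{Kadets} treated large even
degrees over $\mathbb Q$, and Specter \cite{Specter} covered all degrees over
all number fields. For general Hilbertian fields the conjecture is false, by
work of Dittmann and Kadets \cite{DK}.

The constructions over number fields use polynomials of a special shape, such
as trinomials. They leave open the possibility that all the good
specializations satisfy some algebraic equation. Large image is expected to be
typical; see \cite{Jones13} and \cite[Section 5]{Trends}. However,
$\Aut T(x_0)$ has infinitely many open subgroups of index two, so the Frattini
arguments available for certain postcritically finite maps \cite{BGJT} do not
apply. The general finite index theorem of Bridy and Tucker \cite{BT} for cubic
polynomials over number fields assumes the $abc$ conjecture, a case of Vojta's
conjecture, and eventual stability.

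We prove that the good specializations are Zariski dense. Write $\Rat_d$ and
$\Poly_d$ for the varieties of rational functions and of polynomials of degree
$d$, and write $K(f)$ for the field of definition of $f$ over $K$.

\begin{theorem}
\label{thm:dense}
Let $K$ be a number field, and let $d\geq 2$.
\begin{enumerate}
\item The pairs $(f,x_0)\in(\Rat_d\times\PP^1)(\bar K)$ such that
\[ \Gal\Big(L\big(f^{-n}(x_0)\big)/L\Big)\cong[S_d]^n
\quad\text{for all } n\geq 0, \qquad L=K(f,x_0), \]
are Zariski dense in $\Rat_d\times\PP^1$.
\item The monic polynomials $f\in\bar K[x]$ of degree $d$ such that
\[ \Gal\Big(L\big(f^{-n}(0)\big)/L\Big)\cong[S_d]^n
\quad\text{for all } n\geq 0, \qquad L=K(f), \]
are Zariski dense in the space $\bA^d$ of monic polynomials.
\end{enumerate}
\end{theorem}

We deduce this from a stronger statement. Call a list $x_1,\ldots,x_r$ of
distinct preperiodic points of $f$ \emph{separated} if $f^k(x_j)\neq x_i$ for
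all $i,j$ and all $k\geq 1$. For $r=1$, this says that $x_1$ is strictly
preperiodic. We say that $f\in\Rat_d(\Qbar)$ has the \emph{open image
property} if, for every separated list and every number field $K$ over which
$f,x_1,\ldots,x_r$ are defined, the trees $T(x_i)$ are complete and the image
of
\[ \Gal(\Qbar/K)\longrightarrow \Aut T(x_1)\times\cdots\times\Aut T(x_r) \]
has finite index.

\begin{theorem}
\label{thm:open}
For every $d\geq 2$, the maps with the open image property are Zariski dense
in $\Rat_d$, and the polynomials with the open image property are Zariski
dense in $\Poly_d$.
\end{theorem}

The immediate preimages of a periodic cycle that lie off the cycle form a
separated list. Thus, for the maps of Theorem~\ref{thm:open}, Galois acts on
the backward orbit of any periodic point through an open subgroup of the group
of all permutations commuting with $f$. Since the $\ell$-power torsion of an
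elliptic curve is the backward orbit of a fixed point of $[\ell]$, this is the
dynamical counterpart of Serre's $\ell$-adic open image theorem \cite{Serre}.

Both theorems are unconditional. They concern algebraic points, and our proof
gives no bound on $[K(f):K]$. We do not prove that the $K$-rational pairs with
surjective representation are Zariski dense.

The proof deforms a Chebyshev polynomial or a Latt\`es map $f_0$, all of whose
finite critical orbits fall into one repelling cycle. Making these orbits merge
after long delays defines a curve through $f_0$. The tangent directions of
these curves are Zariski dense, and hence so is their union. A map on such a
curve has essentially one infinite critical orbit, and Faltings' theorem then
provides a transposition at each deep level of the tree. We also take the map
congruent to $f_0$ at one prime. Comparing the Frobenius at that prime with the
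equidistribution of small points shows that the Galois group acts primitively
on the children of each deep vertex.

Several of these ideas have earlier sources. The use of one inertial
transposition at each level follows \cite{Looper,BJ}; our equidistribution
argument takes the place of the two auxiliary ramified primes of \cite{BJ}.
Strictly preperiodic base points were used to obtain primitive prime divisors
in \cite{Jones08,IS}, and Faltings' theorem was used to produce ramification in
\cite{Ram}. Equidistribution has been applied to abelian arboreal groups, for
example in \cite{LP}, and irreducible fibers of isogenies over finite fields
appear in \cite{CoL}. The density argument is related to the Zariski density
of postcritically finite maps \cite{DeMarco} and to the unfolding of such maps
in \cite{BE}.

Section~\ref{sec:models} introduces $f_0$ and studies maps congruent to it.
Section~\ref{sec:sufficient} gives a criterion for the open image property.
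Theorem~\ref{thm:open} is proved in Section~\ref{sec:open}, and
Theorem~\ref{thm:dense} in Section~\ref{sec:dense}.

\section{Chebyshev and Latt\`es reduction}
\label{sec:models}

Fix $d\geq 2$. We treat two cases in parallel. In each, $A$ is a commutative
algebraic group over $\Qbar$, whose group law we write additively.

\emph{Polynomial case.} Let $M=\Poly_d$ and $m=d-1$. Let $A=\mathbb G_m$, let
$\alpha=d$, and let $\tau\in A$ be the point of order two. Let
$\Theta:A\to\PP^1$ be given by $z+z^{-1}$ in the usual coordinate $z$.

\emph{Rational case.} Let $M=\Rat_d$ and $m=2d-2$. Let $\alpha$ be a root of
$X^2-aX+d$, where $a=1$ if $d$ is even and $a=2$ if $d$ is odd. Then $\alpha$
is not real. Let $R=\ZZ[\alpha]$, let $A$ be an elliptic curve over $\Qbar$
with $A(\CC)=\CC/R$, and let $\tau$ be the class of $1/2$. Let
$\Theta:A\to\PP^1$ be a quotient map for $\pm1$, chosen so that
$\infty\notin\Theta(A[2])$.

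In both cases, $\psi(z)=\alpha z+\tau$ commutes with $-1$. Hence there is a
map $f_0\in M(\Qbar)$ with
\[ f_0\circ\Theta=\Theta\circ\psi . \]
It is the negative of a Chebyshev polynomial in the first case, and a Latt\`es
map in the second. Put $P=\Theta(A[2])$, and note that $f_0(P)\subseteq P$.

\begin{lemma}
\label{lem:model}
With the notation above, the following hold.
\begin{enumerate}
\item For each $n\geq 0$, the group $\ker\alpha^n$ is cyclic of order $d^n$.
\item The map $f_0$ has $m$ critical points in $\Theta(A)$. They are simple,
they lie outside $P$, and $f_0$ maps them into $P$.
\item Some periodic point $\beta_0\in P$ lies in the forward orbit of every
point of $P$. If $q$ is its period, then its multiplier is
$\lambda=\alpha^{2q}$.
\item The map $f_0$ is not a flexible Latt\`es map.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear in the polynomial case. In the rational case,
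$\ker\alpha^n\cong R/\alpha^nR$ has order $d^n$. It is cyclic unless
$\alpha^n\in\ell R$ for some prime $\ell\mid d$. For such $\ell$ and for
$n\geq1$, we have $\alpha^n\equiv a^{n-1}\alpha\not\equiv 0\pmod{\ell R}$.

Since $\psi$ is unramified, the local degrees satisfy
\begin{equation}
\label{eq:localdeg}
e_{f_0}\big(\Theta(z)\big)\, e_\Theta(z)=e_\Theta\big(\psi(z)\big).
\end{equation}
Here $e_\Theta$ equals $2$ on $A[2]$ and $1$ elsewhere. Together with the
Riemann--Hurwitz formula, this gives (2).

For (3), we check that $\psi$ has only one cycle in $A[2]$. In the polynomial
case this holds because $\psi(0)=\tau$. In the rational case, identify $A[2]$
with $R/2R$, so that $\tau=1$. If $d$ is even, then $\alpha^2=\alpha$ in
$R/2R$, and $\psi$ acts by
\[ 0\mapsto 1\mapsto 1+\alpha\mapsto 1,\qquad \alpha\mapsto 1+\alpha. \]
If $d$ is odd, then $\alpha^2=1$ in $R/2R$, and $\psi$ acts by
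\[ 0\mapsto 1\mapsto 1+\alpha\mapsto\alpha\mapsto 0. \]
The multiplier is $\alpha^{2q}$ because $\Theta$ has local degree two on
$A[2]$.

Finally, a polynomial is not a Latt\`es map. In the rational case, $P$ contains
no fixed point of $f_0$, so every fixed point has multiplier $\pm\alpha$. The
multipliers of a flexible Latt\`es map are integers, and (4) follows.
\end{proof}

For all but finitely many primes $p$, and for every place $v$ of $\Qbar$ above
$p$, we have $p\nmid 2d$, the objects $A,\psi,\Theta,f_0$ have good reduction
at $v$, and the reduction of $\Theta$ is again a quotient map for $\pm1$.
\emph{We fix such a place $v$ for the rest of the paper}, and denote reduction
at $v$ by a bar. Lemma~\ref{lem:model}(1) and equation~\eqref{eq:localdeg}
remain true after reduction. For $f\in M(\Qbar)$, we write $f\equiv f_0$ if $f$
has good reduction at $v$ and $\bar f=\bar f_0$.

Suppose that $f\equiv f_0$. Call $y\in\PP^1(\Qbar)$ \emph{regular} if
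$\bar y=\bar\Theta(z)$ for some $z\in\bar A\smallsetminus\bar A[2]$. Since
$z\neq -z$, the map $\bar\Theta$ is then injective on the $d^n$ points of
$\bar\psi^{-n}(z)$. We obtain bijections
\begin{equation}
\label{eq:torsor}
f^{-n}(y)\longrightarrow \bar f^{-n}(\bar y)\longleftarrow\bar\psi^{-n}(z).
\end{equation}
In particular, $T(y)$ is complete, all of its vertices are regular, and
$f^{-1}(y)$ is a torsor under $\ker\bar\alpha\cong\ZZ/d\ZZ$. We call the
resulting permutations of $f^{-1}(y)$ \emph{translations}. We call
$x,x'\in f^{-1}(y)$ a \emph{generating pair} if their difference generates
$\ker\bar\alpha$. Neither notion changes if $z$ is replaced by $-z$.

A \emph{branch} of $T(y)$ is a sequence $(y_n)_{n\geq 0}$ with $y_0=y$ and
$f(y_{n+1})=y_n$. The branches form a profinite set $\partial T(y)$. If $f$ is
defined over a number field $K$, we write
\[ H_w=\Gal\Big(K\big(f^{-1}(w)\big)/K(w)\Big), \]
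viewed as a group of permutations of $f^{-1}(w)$.

\begin{lemma}
\label{lem:frob}
Let $K$ be a number field, let $f\in M(K)$ satisfy $f\equiv f_0$, and let
$y\in\PP^1(K)$ be regular. There are closed sets
$\Sigma_\ell\subseteq\partial T(y)$, one for each prime $\ell\mid d$, with the
following properties.
\begin{enumerate}
\item If two children of a vertex both lie on branches belonging to the same
$\Sigma_\ell$, then they are not a generating pair.
\item If a branch $(y_n)$ belongs to no $\Sigma_\ell$, then there is some $j$
such that $H_w$ contains all translations, for every vertex $w$ of $T(y_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:torsor}, the set $\partial T(y)$ is a torsor under
\[ \varprojlim\ker\bar\alpha^n\cong\ZZ_d:=\prod_{\ell\mid d}\ZZ_\ell. \]
Identify it with $\ZZ_d$, so that the vertices at level $n$ are the classes
modulo $d^n$. Let $k$ be a finite field containing the residue field of $K$ at
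$v$, over which $\bar A,\bar\psi,\bar\Theta,z$ and all points of
$\ker\bar\alpha^2$ are defined. Choose $\phi\in\Gal(\Qbar/K)$ in the
decomposition group of $v$ inducing the Frobenius of $k$. Then $\phi$ acts on
$\ZZ_d$ by
\[ \phi(\xi)=\chi\xi+b,\qquad\text{with }\chi,b\in\ZZ_d
\text{ and }\chi\equiv 1\pmod{d^2}. \]
Each component $\chi_\ell$ differs from $1$, since $\bar A(k)$ is finite.
Define
\[ \Sigma_\ell=\big\{\xi\in\ZZ_d:(\chi_\ell-1)\xi_\ell+b_\ell=0\big\}. \]
All elements of $\Sigma_\ell$ have the same $\ell$-component. The difference
of two children as in (1) therefore has order prime to $\ell$, which
proves~(1).

Now let $\xi=(y_n)$ belong to no $\Sigma_\ell$, and put
$\delta=(\chi-1)\xi+b$. Every component of $\delta$ is nonzero, so
$\delta\ZZ_d\supseteq d^j\ZZ_d$ for some $j$. We have
\[ \phi^i(\xi)=\xi+(1+\chi+\cdots+\chi^{i-1})\,\delta . \]
Since $\chi\equiv1\pmod{\ell^2}$, the map $i\mapsto 1+\chi+\cdots+\chi^{i-1}$
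is an $\ell$-adic isometry for each $\ell\mid d$. It therefore permutes
$\ZZ/d^n\ZZ$ for every $n$. Thus the closure of the $\phi$-orbit of $\xi$
contains $\xi+d^j\ZZ_d$, and each level of $T(y_j)$ lies in a single
$\phi$-orbit.

It follows that, for any vertex $w$ of $T(y_j)$, the powers of $\phi$ that fix
$w$ act transitively on $f^{-1}(w)$. They act by translations, because
$\chi\equiv 1\pmod d$. This proves (2).
\end{proof}

We need the following case of the equidistribution theorem for small points;
see \cite[Theorem 3.1]{Yuan}, and also \cite{CL}. Let $f\in K(x)$ have degree
at least two and good reduction at $v$, and let $\hat h_f$ be its canonical
height. Let $\pi:Y\to\PP^1$ be a nonconstant morphism over $K$, where $Y$ is a
smooth, projective, geometrically irreducible curve. If $p_n\in Y(\Qbar)$ are
distinct and $\hat h_f(\pi(p_n))\to 0$, then the uniform measures on the
$\Gal(\Qbar/K)$-orbits of the $p_n$ converge weakly, on the Berkovich curve
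$Y^{\mathrm{an}}$ over $\CC_v$, to
\begin{equation}
\label{eq:measure}
\frac{1}{\deg\pi}\,\pi^*\delta_\zeta .
\end{equation}
Here $\zeta$ is the Gauss point. This measure gives positive mass to each point
of $\pi^{-1}(\zeta)$.

By the \emph{monodromy group} of $f$ we mean the Galois group of $f(x)-t$ over
$\Qbar(t)$.

\begin{lemma}
\label{lem:equi}
Let $K$ be a number field, and let $f\in M(K)$ satisfy $f\equiv f_0$ and have
monodromy group $S_d$. Let $y\in\PP^1(K)$ be regular and preperiodic. For all
but finitely many pairs $x\neq x'$ of children of a common vertex of $T(y)$,
there is some $\sigma\in\Gal(\Qbar/K)$ such that $\sigma x,\sigma x'$ is a
generating pair.
\end{lemma}

\begin{proof}
Since $S_d$ is doubly transitive, the curve
\[ \{(x,x')\in\PP^1\times\PP^1: f(x)=f(x'),\ x\neq x'\} \]
is geometrically irreducible. Let $Y$ be the normalization of its closure, and
let $\pi$ be the first projection.

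Fix a generator $\kappa$ of $\ker\bar\alpha$. Let $\Gamma$ be the closure, in
the reduction of $\PP^1\times\PP^1$, of the curve
\[ \big\{\big(\bar\Theta(z),\bar\Theta(z+\kappa)\big): z\in\bar A\big\}. \]
Taking the closure adds at most the point $(\infty,\infty)$, and only in the
polynomial case. Hence two children of a regular point form a generating pair
whenever their reduction lies on $\Gamma$.

Let $W\subseteq Y^{\mathrm{an}}$ be the set of points that reduce into
$\Gamma$. It is open, because $\Gamma$ is Zariski closed and reduction is
anticontinuous. We claim that $W$ meets $\pi^{-1}(\zeta)$. Extend the Gauss
norm of $\CC_v(t)$ to an algebraic closure, and write $\bar t=\bar\Theta(z)$.
By good reduction, the point $\bar\Theta(z+\kappa)\neq\bar t$ of
$\bar f^{-1}(\bar f(\bar t))$ lifts to a point $t'$ of $f^{-1}(f(t))$. The pair
$(t,t')$ defines a point of $W$ above $\zeta$, as claimed. So $W$ has positive
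measure for \eqref{eq:measure}.

All vertices of $T(y)$ have canonical height zero. By equidistribution, in any
infinite sequence of distinct pairs as in the statement, all but finitely many
pairs have a conjugate in $W$. That conjugate is again a pair of children of a
vertex of $T(y)$, so it is a generating pair.
\end{proof}

\section{Sufficient conditions for the open image property}
\label{sec:sufficient}

The following criterion is the main tool of the paper.

\begin{theorem}
\label{thm:criterion}
Let $f\in M(\Qbar)$ satisfy the following conditions.
\begin{enumerate}
\item The monodromy group of $f$ is $S_d$.
\item We have $f\equiv f_0$.
\item There is a simple critical point $c_1$ with infinite forward orbit, such
that every other critical point $c$ either is periodic or satisfies
\[ f^{a_c}(c)=f^{b_c}(c_1)\quad\text{for some integers } a_c>b_c\geq 0. \]
\end{enumerate}
Then $f$ has the open image property.
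\end{theorem}

Under condition (3), every critical point is periodic or has infinite orbit.
Hence $T(x_0)$ is complete for every strictly preperiodic $x_0$. We derive the
theorem from two propositions. Primitive permutation groups are understood to
be transitive.

\begin{proposition}
\label{prop:primitive}
Let $f\in M(K)$ be as in Theorem~\ref{thm:criterion}, and let $x_0\in\PP^1(K)$
be strictly preperiodic. Then $H_w$ is primitive for all but finitely many
vertices $w$ of $T(x_0)$.
\end{proposition}

\begin{proof}
Call $w$ \emph{bad} if $H_w$ is not primitive, and suppose that there are
infinitely many bad vertices. By K\H onig's lemma, there is a branch
$\xi=(y_n)$ such that each subtree $T(y_n)$ contains infinitely many bad
vertices. This property persists if we replace $\xi$ by a Galois conjugate or
enlarge $K$. The points $y_n$ are distinct and preperiodic, so Northcott's
theorem gives
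\begin{equation}
\label{eq:northcott}
[K(y_n):K]\to\infty .
\end{equation}

\textbf{Step 1}. We reduce to the case that $x_0$ is regular. In the polynomial
case, all finite preperiodic points are $v$-integral. Thus, in both cases, a
vertex of $T(x_0)$ is regular unless it reduces into $\bar P$. The map $\bar f$
sends $\bar P$ into itself and is unramified there, by \eqref{eq:localdeg}.
Each point of $\bar P$ is therefore the reduction of at most one point of
$f^{-n}(x_0)$, and at most four vertices at each level fail to be regular. By
\eqref{eq:northcott}, some $y_n$ has a regular conjugate. After conjugating
$\xi$, we may replace $x_0$ by $y_n$ and $K$ by $K(y_n)$.

\textbf{Step 2}. Let $\Sigma_\ell\subseteq\partial T(x_0)$ be the sets of
Lemma~\ref{lem:frob}. We claim that some conjugate of $\xi$ belongs to no
$\Sigma_\ell$.

Otherwise, $\Gal(\Qbar/K)$ is the union of the finitely many closed sets
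$\{\sigma:\sigma\xi\in\Sigma_\ell\}$, and one of them has nonempty interior.
After conjugating $\xi$, there are then a prime $\ell$ and a finite extension
$K'/K$ such that every $K'$-conjugate of $\xi$ lies in $\Sigma_\ell$. By
\eqref{eq:northcott}, for infinitely many $n$ the point $y_{n+1}$ has a
conjugate $y'_{n+1}\neq y_{n+1}$ over $K'(y_n)$. For every
$\sigma\in\Gal(\Qbar/K')$, both $\sigma y_{n+1}$ and $\sigma y'_{n+1}$ lie on
branches in $\Sigma_\ell$. By Lemma~\ref{lem:frob}(1), they are not a
generating pair. This contradicts Lemma~\ref{lem:equi}, applied over $K'$.

\textbf{Step 3}. By Step 2 and Lemma~\ref{lem:frob}(2), we may assume that
there is some $j$ such that $H_w$ contains all translations, for every vertex
$w$ of $T(y_j)$. These groups are transitive. Thus each bad vertex $w$ of
$T(y_j)$ has a block of imprimitivity $B_w\subsetneq f^{-1}(w)$ containing two
distinct points $x_w,x_w'$.

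There are infinitely many such $w$. By Lemma~\ref{lem:equi}, applied to $y_j$
over $K(y_j)$, we can choose $w$ and $\sigma\in\Gal(\Qbar/K(y_j))$ so that
$\sigma x_w,\sigma x_w'$ is a generating pair. However, $\sigma B_w$ is a
proper block for $H_{\sigma w}$, which contains all translations. Hence
$\sigma B_w$ is a coset of a proper subgroup of $\ker\bar\alpha$, and it cannot
contain a generating pair. This contradiction completes the proof.
\end{proof}

\begin{proposition}
\label{prop:transposition}
Let $f\in M(K)$ be as in Theorem~\ref{thm:criterion}, and let
$x_1,\ldots,x_r\in\PP^1(K)$ be a separated list. For each $i$ and all
sufficiently large $n$, some element of $\Gal(\Qbar/K)$ acts on
$\bigcup_j f^{-n}(x_j)$ as a single transposition, exchanging two points of
$f^{-n}(x_i)$ that have the same image under $f$.
\end{proposition}

\begin{proof}
Fix $i$. We may enlarge $K$ so that the critical points and the points of
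$f^{-3}(x_i)$ are $K$-rational. Since $d^3\geq 8$, we can choose six distinct
finite points $\gamma_1,\ldots,\gamma_6\in f^{-3}(x_i)$.

Let $E$ be the finite set consisting of the points $f^k(x_j)$ for all $j$ and
all $k\geq 1$, the orbits of the periodic critical points, and the points
$f^k(c)$ with $0\leq k\leq a_c$ for the nonperiodic critical points
$c\neq c_1$. No $x_j$ belongs to $E$. Choose a finite set $S$ of primes of $K$
such that, for each $\fq\notin S$,
\begin{itemize}
\item the residue characteristic exceeds $d$, the map $f$ has good reduction,
and distinct critical points have distinct reductions;
\item the points of $f^{-3}(x_i)$ have distinct reductions, and
$\gamma_1,\ldots,\gamma_6$ are integral;
\item the points $x_j$ have distinct reductions, and none of them is congruent
to a point of $E$.
\end{itemize}
For $\fq\notin S$, the critical points of $f$ modulo $\fq$ are then the
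reductions of those of $f$, with the same local degrees.

\textbf{Step 1}. For distinct points $x=[s:t]$ and $x'=[s':t']$ of $\PP^1(K)$,
written in coordinates that are integral and coprime at $\fq$, put
$(x\cdot x')_\fq=v_\fq(st'-s't)$. We claim that for all large $n$, there is a
prime $\fq\notin S$ for which $(f^n(c_1)\cdot x_i)_\fq$ is odd.

Suppose that this fails for some $n\geq 3$, and let $x=f^{n-3}(c_1)$. Discarding
at most one $n$, we may assume that $x\neq\infty$. For $\fq\notin S$, good
reduction and Gauss's lemma give
\[ \big(f^3(x)\cdot x_i\big)_\fq
=\sum_{\gamma\in f^{-3}(x_i)}(x\cdot\gamma)_\fq . \]
At most one term on the right is nonzero, so every term is even. Let
$g(X)=\prod_{k=1}^6(X-\gamma_k)$. Then
\[ v_\fq\big(g(x)\big)=\sum_{k=1}^6(x\cdot\gamma_k)_\fq-6\,(x\cdot\infty)_\fq \]
is even for all $\fq\notin S$. Only finitely many classes in
$K^\times/(K^{\times})^2$ have even valuation outside $S$. Thus $x$ is the
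$X$-coordinate of a $K$-rational point on one of finitely many curves
$\delta Y^2=g(X)$ of genus two. By Faltings' theorem \cite{Faltings}, there are
only finitely many such points. As $c_1$ has infinite orbit, the claim follows.

\textbf{Step 2}. Fix $n$ and $\fq$ as in Step 1, so that
$f^n(c_1)\equiv x_i\pmod\fq$. Suppose that $c$ is a critical point and that
\[ f^k(c)\equiv x_j\pmod\fq\qquad\text{with } 1\leq k\leq n. \]
We claim that $c=c_1$, $k=n$, and $j=i$. Since $f^k(c)\notin E$, condition (3)
gives $f^k(c)=f^{k'}(c_1)$ for some $k'\leq k$, where $k'<k$ unless $c=c_1$. If
$k'<n$, then
\[ x_i\equiv f^n(c_1)\equiv f^{n-k'}(x_j)\pmod\fq, \]
which is impossible because $f^{n-k'}(x_j)\in E$. Hence $k'=k=n$ and $c=c_1$.
It follows that $x_j\equiv x_i$, so $j=i$.

\textbf{Step 3}. Fix a place of $\Qbar$ above $\fq$. By Step 2, reduction is
injective on each $f^{-(n-1)}(x_j)$. It is also injective on each
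$f^{-n}(x_j)$, except that exactly two points $x,x'\in f^{-n}(x_i)$ are
congruent to $c_1$. In particular $f(x)=f(x')$, and the inertia group fixes
every point of $\bigcup_j f^{-n}(x_j)$ other than $x$ and $x'$.

Change coordinates over the local ring at $\fq$ so that $c_1=0$ in the source
and $x_i=0$ in the target. On the residue disk of $c_1$, we then have
\[ f^n(t)=A_0+A_2t^2+A_3t^3+\cdots, \]
where the coefficients are integral, $A_2$ is a unit, and $v_\fq(A_0)$ is odd.
The Newton polygon shows that $x$ and $x'$ have valuation
$v_\fq(A_0)/2\notin\ZZ$. Thus some element of the inertia group exchanges them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $x_1,\ldots,x_r$ be a separated list, with $f$ and the $x_i$ defined over
$K$. Let $G_n$ be the image of $\Gal(\Qbar/K)$ acting on level $n$ of the
forest $\bigcup_i T(x_i)$.

By Proposition~\ref{prop:primitive}, there is some $N$ such that $H_w$ is
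primitive for all vertices $w$ of level at least $N$. In particular, if $y$ has
level $N$, then $\Gal(\Qbar/K(y))$ is transitive on each level of $T(y)$.

The vertices of level $N$ form a separated list. Apply
Proposition~\ref{prop:transposition} to this list, over a finite extension of
$K$. For all large $n$ and each $y$ of level $N$, we find a vertex $w$ of
$T(y)$, of level $n-1$ in the forest, such that $G_n$ contains a transposition
of two children of $w$. Conjugating by $\Gal(\Qbar/K(y))$, we see that the same
is true of every vertex $w$ of level $n-1$.

For children $x,x'$ of $w$, write $x\sim x'$ if $x=x'$ or if the transposition
$(x\ x')$ lies in $G_n$. This is an $H_w$-invariant equivalence relation, and
it is not equality. Since $H_w$ is primitive, there is only one class. Thus
$G_n$ contains every permutation of the children of $w$ that fixes the rest of
level $n$.

It follows that the kernel of $G_n\to G_{n-1}$ is all of $S_d^{\,rd^{n-1}}$ for
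large $n$. The index of $G_n$ in $([S_d]^n)^r$ is therefore eventually
constant, and the theorem follows.
\end{proof}

\section{Proof of the open image theorem}
\label{sec:open}

We use Thurston's rigidity theorem \cite{DH} in the following form; see
\cite[Theorem 2.2]{McMullen}. If all critical points are persistently
preperiodic in an irreducible algebraic family of rational maps, then either
all members of the family are conjugate, or all of them are flexible Latt\`es
maps.

We first choose parameters near $f_0$. Its $m$ critical points in $\Theta(A)$
are simple, and $\lambda\neq1$. Hence there are an irreducible affine variety
$U$ over $\Qbar$, an \'etale morphism $s\mapsto f_s$ from $U$ to $M$, a point
$s_0\in U$ above $f_0$, and morphisms
\[ c_1,\ldots,c_m:U\to\PP^1,\qquad \beta:U\to\bA^1, \]
such that the $c_i(s)$ are distinct simple critical points of $f_s$, finite in
the polynomial case, and such that $f_s^q(\beta(s))=\beta(s)$ and
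$\beta(s_0)=\beta_0$. By Lemma~\ref{lem:model}, there are integers $l_i\geq1$
with $f_0^{l_i}(c_i(s_0))=\beta_0$. After shrinking $U$, the functions
\[ u_i(s)=f_s^{l_i}\big(c_i(s)\big)-\beta(s) \]
define a morphism $u:U\to\bA^m$ with $u(s_0)=0$. For each $k\geq 1$, we can
write
\begin{equation}
\label{eq:linear}
f_s^{qk}\big(\beta(s)+t\big)-\beta(s)=t\,\Lambda_k(s,t),
\end{equation}
where $\Lambda_k$ is regular near $(s_0,0)$ and $\Lambda_k(s_0,0)=\lambda^k$.

\begin{lemma}
\label{lem:curve}
Let $Z\subsetneq U$ be Zariski closed. There are an irreducible curve
$X\subseteq U$ through $s_0$ and integers $a_2,\ldots,a_m>l_1$ such that
\begin{itemize}
\item $X$ is not contained in $Z$,
\item $u_1$ does not vanish identically on $X$, and
\item $f_s^{a_i}(c_i(s))=f_s^{l_1}(c_1(s))$ for all $s\in X$ and
$2\leq i\leq m$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1}. On $u^{-1}(0)$, all critical points are persistently
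preperiodic. By Thurston's theorem and Lemma~\ref{lem:model}(4), each component
of $u^{-1}(0)$ through $s_0$ maps into the set of conjugates of $f_0$ in $M$.
That set has dimension $e$, where $e=2$ in the polynomial case and $e=3$ in the
rational case. In both cases, $\dim U=m+e$.

Cut $U$ by $e$ general hyperplanes through $s_0$, and take a component $V$
through $s_0$. Then $V$ has dimension $m$, it is not contained in $Z$, and
$s_0$ is an isolated point of $V\cap u^{-1}(0)$.

\textbf{Step 2}. Since $\dim(V\cap Z)<m$, some nonzero polynomial
$Q\in\Qbar[X_1,\ldots,X_m]$ vanishes on $u(V\cap Z)$. Let $Q_0$ be its nonzero
homogeneous part of lowest degree, and let $D=\deg Q_0$. The polynomial
$Q_0(1,X_2,\ldots,X_m)$ is nonzero, and $\lambda$ is not a root of unity. We
can therefore choose integers $k_2,\ldots,k_m>l_1$ with
\begin{equation}
\label{eq:direction}
Q_0\big(1,\lambda^{-k_2},\ldots,\lambda^{-k_m}\big)\neq0 .
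\end{equation}
Set $a_i=l_i+qk_i$. The $m-1$ equations
\[ f_s^{a_i}\big(c_i(s)\big)=f_s^{l_1}\big(c_1(s)\big),\qquad 2\leq i\leq m, \]
hold at $s_0$. By Krull's theorem, they hold on some irreducible curve
$X\subseteq V$ through $s_0$.

\textbf{Step 3}. By \eqref{eq:linear}, on $X$ we have
\[ u_1=u_i\,\Lambda_{k_i}(s,u_i),\qquad 2\leq i\leq m, \]
and the last factor takes the value $\lambda^{k_i}$ at $s_0$. If $u_1$ vanished
identically on $X$, then so would every $u_i$, contradicting Step~1.

The same relations give $Q(u)=u_1^D\,g$ on $X$, where $g$ is regular at $s_0$
and $g(s_0)$ is the nonzero number in \eqref{eq:direction}. Hence $Q(u)$ does
not vanish identically on $X$, and so $X\not\subseteq Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Let $Z_0\subsetneq M$ be Zariski closed. It suffices to find
$f\in M(\Qbar)\smallsetminus Z_0$ satisfying the conditions of
Theorem~\ref{thm:criterion}.

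\textbf{Step 1}. A general member of $M$ has $m$ distinct critical values, not
counting $\infty$ in the polynomial case. Its monodromy group is transitive and
generated by transpositions, so it is $S_d$. After enlarging $Z_0$, we may thus
assume that condition (1) holds outside $Z_0$. Let $Z$ be the preimage of $Z_0$
in $U$, and let $X$ be the curve given by Lemma~\ref{lem:curve}.

\textbf{Step 2}. The algebraic integer $\lambda=\alpha^{2q}$ divides a power of
$d$ and is not a unit. Choose a place $v'$ of $\Qbar$, lying above a prime
factor of $d$, with $0<|\lambda|_{v'}<1$. Recall that $p$ is the residue
characteristic of $v$. We now produce points of $X$ converging to $s_0$ at both
$v$ and $v'$.

Let $\tilde X$ be the smooth projective model of $X$, and let $o\in\tilde X$
lie above $s_0$. By the Riemann--Roch theorem, there is a nonconstant function
$h$ on $\tilde X$ whose only zero is $o$. For each $N\geq1$, choose
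$s_N\in\tilde X(\Qbar)$ with $h(s_N)=(pd)^N$. Any function $g$ that is regular
at $o$ is integral over the local ring of $\Qbar[h]$ at $h=0$, and its
characteristic polynomial specializes at $h=0$ to a power of $T-g(o)$. By
continuity of roots, $g(s_N)\to g(o)$ at both $v$ and $v'$.

The points $s_N$ are distinct. So for all large $N$, they define points of
$X\smallsetminus Z$ with $u_1(s_N)\neq0$, and these points converge to $s_0$ at
both places.

\textbf{Step 3}. Let $f=f_{s_N}$, with $N$ large. Then $f\notin Z_0$, so
condition (1) holds. Since $f$ is $v$-adically close to $f_0$, condition (2)
holds as well.

By \eqref{eq:linear}, there is some $\rho>0$ such that
\[ \big|f_s^q\big(\beta(s)+t\big)-\beta(s)\big|_{v'}=|\lambda|_{v'}\,|t|_{v'} \]
whenever $|t|_{v'}\leq\rho$ and $s$ is $v'$-adically close enough to $s_0$. For
large $N$, we have $0<|u_1(s_N)|_{v'}\leq\rho$. Therefore the points
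$f^{l_1+qk}(c_1(s_N))$, for $k\geq 0$, lie at the pairwise distinct distances
$|\lambda|_{v'}^k|u_1(s_N)|_{v'}$ from $\beta(s_N)$. Thus $c_1(s_N)$ has
infinite orbit. The other critical points are $c_2(s_N),\ldots,c_m(s_N)$,
together with the fixed point $\infty$ in the polynomial case. The relations of
Lemma~\ref{lem:curve} now give condition (3).
\end{proof}

\section{Proof of the dense form of Odoni's conjecture}
\label{sec:dense}

It remains to pass from finite index to surjectivity, which we do by moving the
base point up the tree.

\begin{lemma}
\label{lem:deep}
Let $K$ be a number field, and let $f\in\Rat_d(\Qbar)$ have the open image
property. There are infinitely many $y\in\PP^1(\Qbar)$ such that $T(y)$ is
complete and $\Gal(\Qbar/K(f,y))$ surjects onto $\Aut T(y)$.
\end{lemma}

\begin{proof}
Choose a strictly preperiodic point $x_0$ of $f$. The image of
$\Gal(\Qbar/K(f,x_0))$ in $\Aut T(x_0)$ is closed and has finite index. For some
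$N$, it therefore contains every automorphism that is trivial on level $N$. Let
$y$ be any vertex of level at least $N$. Every automorphism of $T(y)$, extended
by the identity to the rest of $T(x_0)$, is then induced by an element of
$\Gal(\Qbar/K(f,y))$. Since $x_0$ is not periodic, distinct vertices of
$T(x_0)$ are distinct points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
For part (1), let $Z\subsetneq\Rat_d\times\PP^1$ be Zariski closed. The maps $f$
with $\{f\}\times\PP^1\subseteq Z$ form a proper closed subset of $\Rat_d$. By
Theorem~\ref{thm:open}, some $f$ outside this subset has the open image
property. Only finitely many $y$ satisfy $(f,y)\in Z$, so Lemma~\ref{lem:deep}
provides a pair $(f,y)\notin Z$ with surjective representation over $K(f,y)$.

For part (2), note that the open image property is invariant under conjugation
over $\Qbar$, and that every polynomial is conjugate to a monic one by a
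scaling. If the monic polynomials with this property lay in a subvariety of
dimension less than $d$, then all polynomials with the property would lie in a
subvariety of dimension less than $d+1=\dim\Poly_d$. This would contradict
Theorem~\ref{thm:open}. So the monic polynomials with the open image property
are Zariski dense in $\bA^d$.

As in part (1), the pairs $(g,y)\in\bA^d\times\bA^1$ with surjective
representation over $K(g,y)$ are then Zariski dense. Put $f(x)=g(x+y)-y$. The
morphism $(g,y)\mapsto f$ maps $\bA^d\times\bA^1$ onto $\bA^d$, so the resulting
polynomials $f$ are Zariski dense. Each has surjective representation at $0$
over $K(g,y)$, and hence also over the subfield $K(f)$.
\end{proof}

\end{document}
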